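# Berman's theorem for non-Gaussian linear processes and the global structure of large deviation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of the normal comparison lemma for linear forms in independent light-tailed variables. It holds at levels where Gaussian approximation fails, and shows that the dependence between distant rare events is still governed by covariances. We give two applications. First, the theorems of Berman and Mittal–Ylvisaker extend to linear processes with Weibull-type noise and arbitrary square-summable coefficients. Second, we find the joint limit of the times, heights and shapes of all large deviation clusters of a moving average, under short, power-law and logarithmic memory. The clusters remain Poisson under power-law memory, and cease to be Poisson when the covariance decays like $(\log k)^{-2}$.

## 1. Introduction and results

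Let $(Z_k)_{k\in\mathbb Z}$ be i.i.d. with mean $0$ and variance $1$, and assume that $\varphi(t)=\log \mathbb E e^{tZ_0}$ is finite for all real $t$. For $0\ne a\in\ell^2(\mathbb Z)$ put
$$X_j=\sum_k a_{j-k}Z_k,\qquad r(k)=\operatorname{Cov}(X_0,X_k),\qquad S_n(j)=\sum_{i=j}^{j+n-1}X_i .$$
Throughout, $G$ is standard normal and $\mathcal E$ is standard exponential, independent of everything else.

### Previous work

*Large values.* For stationary Gaussian sequences, Berman [5] proved that the maximum behaves as in the independent case if $r(k)\log k\to0$. Mittal and Ylvisaker [16] found a Gaussian correction when $r(k)\log k$ has a positive limit. Both proofs use the normal comparison lemma. For light-tailed non-Gaussian linear processes, the best results I know are those of Rootzén [18] and Klüppelberg and Lindner [14]. They require summable coefficients, which excludes long memory. The scarcity of non-Gaussian long-memory examples is noted in [19].

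*Large deviations.* Chakrabarty and Samorodnitsky asked how the events
$$E_j=\{S_n(j)\ge n\varepsilon\}$$
cluster, and how this changes with the memory. For summable coefficients they found the limiting law of nearby events given $E_0$ [7]. For eventually monotone $a_k\sim k^{-\alpha}$, $1/2<\alpha<1$, they found the law of the first non-occurrence time [8]. That result assumes a smooth noise density whose first $\lfloor(1+2\alpha)/(2-2\alpha)\rfloor$ moments are Gaussian. For heavy tails see [21].

These results describe one cluster. They do not say when clusters occur or how they depend on each other. For independent observations the latter question goes back to Komlós and Tusnády [15] (see also [11]), and for Gaussian processes there is Pickands's method [17]. For general moving averages I know only the logarithmic asymptotics of [12].

### Large values

**Theorem 1.** Suppose that $Z_0$ has a bounded density which, after a translation, is asymptotic to $K_\pm|x|^{\alpha_\pm}e^{-\lambda_\pm|x|^p}$ as $x\to\pm\infty$, where $K_\pm,\lambda_\pm>0$ and $p>1$. Let $a\neq 0$ be any element of $\ell^2$. There are $\theta_N>0$ and $u_N$ such that
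$$N\,\mathbb P\big(\theta_N(X_0-u_N)>x\big)\to e^{-x}.$$
If $\theta_N^2\,r(N)\to\gamma\in[0,\infty)$, then $\sum_{j\ge0}\delta_{(j/N,\ \theta_N(X_j-u_N))}$ converges in law to the Cox process with intensity $e^{\sqrt\gamma G-\gamma/2}\,dt\,e^{-x}dx$. In particular,
$$\mathbb P\Big(\theta_N\big(\max_{0\le j<N}X_j-u_N\big)\le x\Big)\to\mathbb E\exp\big(-e^{-x+\sqrt\gamma G-\gamma/2}\big).$$
With $q=p/(p-1)$, one always has $\theta_N=O((\log N)^{1/q})$. If $a\in\ell^q$, which is automatic for $p\le2$, then $\theta_N/(\log N)^{1/q}$ has a positive limit.

Thus the maximum behaves as in the independent case whenever
$$r(k)(\log k)^{2-2/p}\to0,$$
with no other condition on the coefficients. For $p=2$ this is exactly Berman's condition. For $p\le2$ it is sharp, since a positive limit gives $\gamma>0$. Such examples exist because every convex sequence decreasing to $0$ has a spectral density, and so is the covariance of a linear process.

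### Large deviations

Here no density is assumed. Fix $\varepsilon>0$ and let $\sigma_n^2=\operatorname{Var}S_n(0)$. Choose $\theta_n$ so that $S_n(0)$ has mean $n\varepsilon$ under the law tilted by $e^{\theta_nS_n(0)}$, and put
$$Y_j=\theta_n(S_n(j)-n\varepsilon).$$
We consider three regimes. Each has a time set $\mathbb T$, an integer cluster scale $\ell=\ell_n$, a process $W$ and a constant $\gamma$.

**(S) Short memory**, as in [7]. Assume that $\sum|a_k|<\infty$, $A=\sum a_k>0$, $Z_0$ is nonlattice, and $\varepsilon/A<\operatorname{ess\,sup}Z_0$. Set $\mathbb T=\mathbb Z$, $\ell=1$, $\gamma=0$. Define $\tau$ by $\varphi'(\tau)=\varepsilon/A$. Take independent variables $Z_k^-$ and $Z_k^+$ with the noise law tilted by $\frac\tau A\sum_{i\ge-k}a_i$ and $\frac\tau A\sum_{i<-k}a_i$ respectively, and set
$$W(0)=0,\qquad W(j+1)-W(j)=\frac\tau A\sum_ka_{j-k}(Z_k^+-Z_k^-).$$

**(P) Power-law memory.** Assume that $r$ is regularly varying with index $2H-2$, where $1/2<H<1$. Set $\mathbb T=\mathbb R$ and $\gamma=0$, and choose $\ell$ with $\sigma_\ell\sim\sigma_n^2/(n\varepsilon)$. Let $W(t)=\sqrt2B_H(t)-|t|^{2H}$, where $B_H$ is standard fractional Brownian motion.

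**(L) Logarithmic memory.** Assume that $r(k)-r(k+1)\sim\kappa\beta/(k\log^{\kappa+1}k)$ with $\beta>0$ and $\kappa\ge2$, so that $r(k)\sim\beta/\log^\kappa k$. Set $\mathbb T=\mathbb R$ and define $W$ as in (P) with $H=1$. Let
$$\ell^2\sim\frac{2\beta n^2}{\kappa(\kappa-1)\varepsilon^2\log^{\kappa-1}n\,\log\log n},\qquad
\gamma=\begin{cases}0,&\kappa>2,\\4\beta/\varepsilon^2,&\kappa=2.\end{cases}$$

Let $\mathcal D$ be the counting or Lebesgue measure of $\{t\in\mathbb T:\mathcal E+W(t)>0\}$, and put
$$\vartheta=\mathbb E[1/\mathcal D],\qquad N=\frac{\ell}{\vartheta\,\mathbb P(E_0)},\qquad m=\Big\lfloor\frac{\ell}{n^6\,\mathbb P(E_0)}\Big\rfloor .$$

We record clusters as in [4]. Let $\mathcal C$ be the space of nonzero, nonnegative, continuous functions on $\mathbb T$ vanishing at infinity, modulo translation, with the quotient of the uniform metric. Vague convergence refers to sets on which $\|f\|_\infty$ is bounded away from $0$. For the block $B_i=\{(i-1)m,\dots,im-1\}$, define $f_i\in\mathcal C$ by
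$$f_i(j/\ell)=e^{Y_j}\mathbf 1(j\in B_i),\tag{1}$$
interpolated linearly if $\mathbb T=\mathbb R$.

**Theorem 2.** In each of the three regimes:

1. Given $E_0$, the process $(Y_{\lfloor\ell t\rfloor})_{t\in\mathbb T}$ converges in law, locally uniformly, to $\mathcal E+W$.
2. We have $0<\vartheta<\infty$, and $\sum_{i\ge1}\delta_{(im/N,\,f_i)}$ converges in law to the Cox process with intensity $e^{\sqrt\gamma G-\gamma/2}\,dt\,\nu(df)$. The measure $\nu$ is determined by $\nu(c\,\cdot)=c^{-1}\nu(\cdot)$ for $c>0$ and
$$\int_{\|f\|_\infty>1}\psi\,d\nu=\vartheta^{-1}\,\mathbb E\big[\psi(e^{\mathcal E+W})/\mathcal D\big].$$
3. Consequently,
$$N^{-1}\min\{j\ge0:E_j\text{ occurs}\}\Rightarrow\mathcal E\,e^{\gamma/2-\sqrt\gamma G},$$
$$\mathbb P\Big(\max_{0\le j<tN}Y_j\le x\Big)\to\mathbb E\exp\big(-te^{-x+\sqrt\gamma G-\gamma/2}\big).$$

In (S), part 1 is the first theorem of [7]. In (P), it extends [8] to the whole cluster and removes the density, moment-matching and monotonicity assumptions. Parts 2 and 3 are the main new statements. In (S), $\vartheta$ is the extremal index. Otherwise it is the Pickands constant of index $2H$, by Berman's formula [6].

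So there are two different transitions as memory grows. Under power-law memory the clusters become long but remain independent. On the logarithmic scale, independence is lost at $r(k)\asymp(\log k)^{-2}$. We do not treat $\gamma=\infty$ or antipersistent moving sums.

Both theorems rest on Theorem 3 below. Its proof combines the Lindeberg and Slepian interpolations. For related uses of smooth functionals and randomized replacement see [9, 10]. Those papers approximate the law of a maximum. Here the law of each block stays exactly fixed and only the dependence between blocks changes, so no coefficient needs to be small.

Below, $c$ and $C$ are positive constants that may change from line to line, and $\|\cdot\|$ is the $\ell^2$ norm.

## 2. A non-Gaussian comparison identity

Let $J$ be a set of at most $N$ indices, partitioned into blocks. Write $B(j)$ for the block of $j$, and $i\not\sim j$ if $B(i)\ne B(j)$. Let
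$$Y_j=\sum_kh_{jk}Z_k-v_j,\qquad \rho_{ij}=\operatorname{Cov}(Y_i,Y_j).$$

Give each block $B$ an independent copy $(Z_k^B)$ of the noise and an independent standard normal $G_B$. Declare each $k$ *split*, independently with probability $t$. Define $Y_j^t$ by using $Z_k^{B(j)}$ in place of $Z_k$ for all split $k$. For $\gamma\ge0$ put
$$U_j^t=Y_j^t+\sqrt{\gamma t}\,G+\sqrt{\gamma(1-t)}\,G_{B(j)}.$$
The law of a single block of $U^t$ does not depend on $t$.

Let $\chi(x)=e^x/(1+e^x)$ and $\mathcal N(y)=\sum_{j\in J}\chi(y_j)$. Define the convexity gap
$$\Gamma(x,y)=\frac{\varphi(x)+\varphi(y)}2-\max\Big\{\varphi\Big(\frac{x+y}2\Big),\ \varphi\Big(\frac x2\Big)+\varphi\Big(\frac y2\Big)\Big\}\ge0,$$
and set $\Delta=\min_{i\not\sim j}\sum_k\Gamma(h_{ik},h_{jk})$.

**Theorem 3.** Suppose that $L\ge\max(1,\log N)$, every row and column of $(h_{jk})$ has norm at most $L$, and $\mathbb Ee^{Y_j}\le L/N$ for all $j$. Let $F\in C^3(\mathbb R^J)$ be bounded and satisfy, for $d=1,2,3$,
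$$|\partial_{j_1}\cdots\partial_{j_d}F(y)|\le M e^{-\mathcal N(y)/L^2}\prod_{j\in\{j_1,\dots,j_d\}}\chi(y_j),\tag{2}$$
where a repeated index contributes one factor. Then
$$\mathbb EF(U^1)-\mathbb EF(U^0)=\frac12\int_0^1\sum_{i\not\sim j}(\gamma-\rho_{ij})\,\mathbb E\,\partial_i\partial_jF(U^t)\,dt+R,$$
where $|R|\le CM(L^{17}e^{-\Delta/3}+e^{-L})$ and $C$ depends only on $\gamma$ and the noise law.

**Proof.** First allow only finitely many $k$ to be split. Our bounds are uniform in this finite set, so the general case follows by bounded convergence.

By Gaussian integration by parts, the Gaussian terms contribute $\frac\gamma2\sum_{i\not\sim j}\mathbb E\,\partial_i\partial_jF(U^t)$ to $\frac d{dt}\mathbb EF(U^t)$. The splitting contributes $\sum_kD_k$, where $D_k$ is the difference between the expectations with $k$ split and with $k$ unsplit.

*Expansion of $D_k$.* Fix $k$. Let $u_j=h_{jk}$, and let $y$ be $U^t$ with the $k$th noise term deleted. For $z=(z_B)$ put $\Phi(z)=F((y_j+u_jz_{B(j)})_j)$. With $e_B$ the coordinate vectors,
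$$\Phi(z)-\Phi(0)-\sum_B\big(\Phi(z_Be_B)-\Phi(0)\big)=\sum_Bz_B\int_0^1\big(\partial_B\Phi(sz)-\partial_B\Phi(sz_Be_B)\big)\,ds .$$
Applying the fundamental theorem of calculus twice more shows that the right side is
$$\frac12\sum_{B\ne B'}z_Bz_{B'}\,\partial_B\partial_{B'}\Phi(0)$$
plus a remainder involving only the derivatives $\partial_B\partial_{B'}\partial_{B''}\Phi$ with $B\ne B'$. The single-block terms have the same expectation for $z_B=Z_k$ and for $z_B=Z_k^B$. The quadratic term has mean zero in the second case. Therefore
$$D_k=-\frac12\sum_{i\not\sim j}u_iu_j\,\mathbb E\,\partial_i\partial_jF(U^t)+O(\mathbb ER_k),$$
$$R_k=\zeta^3\sum_{i\not\sim j}\sum_l|u_iu_ju_l|\sup_Q|\partial_i\partial_j\partial_lF|.$$
Here $\zeta=\max(1,|Z_k|,\max_B|Z_k^B|)$ and $Q=\prod_j Q_j$, where $Q_j$ is the interval spanned by $y_j$, $y_j+u_jZ_k$ and $y_j+u_jZ_k^{B(j)}$. The error from replacing $y$ by $U^t$ in the main term is also bounded by $\mathbb ER_k$. Since $\sum_kh_{ik}h_{jk}=\rho_{ij}$, it remains to bound $\sum_k\mathbb ER_k$.

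*One- and two-point bounds.* Let $w_j=\max_{Q_j}\chi$. We claim that
$$\mathbb Ew_j\le CL/N,\qquad \mathbb Ew_iw_j\le C(L/N)e^{-\Delta}\quad(i\not\sim j).\tag{3}$$
The first bound follows from $\chi(x)\le e^x$ and $\varphi\ge0$. For the second, use $\chi(x)\le e^{x/2}$ at each pair of spanning points and condition on the set of split indices. Each noise index $k'$ then contributes at most
$$\max\big\{\varphi((h_{ik'}+h_{jk'})/2),\ \varphi(h_{ik'}/2)+\varphi(h_{jk'}/2)\big\}$$
to the logarithm of the exponential moment. The definition of $\Gamma$ gives (3).

*The event $\zeta\le L$.* At most $L^4$ indices have $|u_j|\zeta\ge1$. For all other indices $Q_j$ has length at most $2$, so $\chi\ge e^{-2}w_j$ on $Q_j$. With $w=\sum_j w_j$, it follows that $\mathcal N\ge e^{-2}(w-L^4)_+$ on $Q$. Hence
$$(2+w)^2\sup_Qe^{-\mathcal N/L^2}\le CL^8.\tag{4}$$
For $\eta>0$, considering whether $\min(|u_i|,|u_j|)\le\eta$ gives
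$$|u_iu_ju_l|\le\eta(u_i^2+u_j^2+u_l^2)+L\eta^{-2}u_i^2u_j^2 .$$
Insert this and (2) into $R_k$. In each term, use (4) to sum over the indices that do not carry a square. We obtain
$$R_k\le CM\Big(\eta L^{11}\sum_ju_j^2w_j+\eta^{-2}L^{12}\sum_{i\not\sim j}u_i^2u_j^2w_iw_j\Big).$$
Now $\sum_{k,j}h_{jk}^2\le NL^2$ and $\sum_{k,i,j}h_{ik}^2h_{jk}^2\le NL^4$. By (3), the total contribution is at most $CML^{17}(\eta+\eta^{-2}e^{-\Delta})$. Take $\eta=e^{-\Delta/3}$.

*The event $\zeta>L$.* Use $R_k\le M\zeta^3(\sum_j|u_j|)^3$. Minkowski's inequality gives $\sum_k(\sum_j|h_{jk}|)^3\le N^3L^3$. Since all exponential moments are finite, $\mathbb E[\zeta^3;\zeta>L]\le CNe^{-6L}$. As $N\le e^L$, this contribution is at most $CMe^{-L}$. ∎

## 3. From one block to the Cox process

For $h\in\ell^2$, write $h^j_k=h_{k-j}$ and $\Lambda(h)=\sum_k\varphi(h_k)$. Let $\mathbb P_h$ have density $e^{\langle h,Z\rangle-\Lambda(h)}$. Under $\mathbb P_h$ the $Z_k$ are independent, with tilts $h_k$. Both applications have the form
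$$Y_j=\langle h^j,Z\rangle-v,\qquad v=\mathbb E_h\langle h,Z\rangle ,$$
where $h$ depends on the asymptotic parameter. Put
$$I=v-\Lambda(h),\qquad s^2=\operatorname{Var}_hY_0,\qquad\mu=\frac{e^{-I}}{\sqrt{2\pi}\,s},$$
$$\rho(j)=\langle h,h^j\rangle,\qquad\Delta(j)=\sum_k\Gamma(h_k,h^j_k).$$
Then $\mathbb Ee^{Y_j}=e^{-I}$ and
$$d\mathbb P=e^{-I-Y_0}\,d\mathbb P_h.\tag{5}$$

In this section assume that $N\to\infty$ and
$$L\ge\max(\log N,\|h\|,Ne^{-I}),\qquad\log L=o(\log N),\qquad m\asymp N/L^3 .$$
Put $g=\lfloor m/L^2\rfloor$ and define $f_i$ by (1).

**Proposition 4.** Suppose that for all $T,\eta>0$:

* (a) $\min_{g\le j\le TN}\Delta(j)/\log L\to\infty$.
* (b) $|\rho(j)-\gamma|\le\eta$ for all but $L^{O(1)}$ of the $j\in[g,TN]$.
* (c) $\frac Nm\mathbb P(f_1\in\cdot)\to\nu$ vaguely, where $\nu(c\,\cdot)=c^{-1}\nu(\cdot)$, and $\frac Nm\mathbb P(\max_{B_1}Y>x)\le Ce^{-x}$ for all $x$.

Then $\sum_i\delta_{(im/N,f_i)}$ converges in law to the Cox process with intensity $e^{\sqrt\gamma G-\gamma/2}\,dt\,\nu(df)$.

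We need the fact that Gaussian displacement loses no information.

**Lemma 5.** Let $\Xi$ be a point process on $\mathcal S\times\mathbb R$, where $\mathcal S$ is Polish, with $\mathbb E\,\Xi(\mathcal S\times dx)\le Ce^{-x}dx$. Add independent $N(0,\gamma)$ variables to the real coordinates. The law of the resulting process determines the law of $\Xi$.

**Proof.** Assume $\gamma>0$. Retain a point if its displaced coordinate is positive. A point at $x$ is retained with probability $\pi(x)=\mathbb P(x+\sqrt\gamma G>0)>0$, and finitely many points are retained.

Let $m_k$ be the law of the original retained points, listed in random order, on the event that there are $k$ of them. On this event, and with the marks in a Borel set $O\subset\mathcal S^k$, the displaced coordinates have density a known constant times
$$\int\prod_{i=1}^k\frac{e^{-(y_i-x_i)^2/2\gamma}}{\pi(x_i)}\;m_k(O\times dx),\qquad y\in(0,\infty)^k .$$
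Up to the factor $e^{-|y|^2/2\gamma}$, this is the Laplace transform of a positive measure. It is finite almost everywhere on the open orthant, hence everywhere there by convexity. So it determines $m_k$.

We therefore know the law of the $\pi$-thinning of $\Xi$. Let $0\le u\le1$ be supported in $\{x\ge x_0\}$. The thinned law determines $\mathbb E\prod_{\xi\in\Xi}(1-zu(\xi))$ for $0\le z\le\pi(x_0)$. This function is analytic in the disc $|z-1|<1$, so its value at $z=1$ is also determined. These values determine the law of $\Xi$. ∎

**Proof of Proposition 4.** Let $\Xi^0$ be the given process with each cluster multiplied by its own independent factor $e^{\sqrt\gamma G_i}$. Let $\Xi^1$ be the process built from independent blocks, all multiplied by the same factor $e^{\sqrt\gamma G}$. We first show that
$$\mathbb Ee^{-\Xi^0(\psi^2)}-\mathbb Ee^{-\Xi^1(\psi^2)}\to0\tag{6}$$
for every bounded Lipschitz $\psi(t,f)\ge0$ that vanishes when $t\ge T$ or $\|f\|_\infty\le\delta_0$.

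*Smoothing.* Fix $0<\delta<1$. Delete the last $g$ sites of every block with $im\le TN$, and let $J$ be the set of remaining sites in these blocks. The expected number of deleted sites whose displaced value exceeds $\log\delta$ is $O(1/(\delta L))$.

For the $i$th shortened block $B$ and $y\in\mathbb R^B$, form the function (1) from the values $\min((e^{y_j}-\delta)_+,1/\delta)$, and evaluate $\psi(im/N,\cdot)$ on it. Convolve the result in each coordinate $y_j$ with a smooth probability density on $[-\delta,\delta]$. Call the resulting function $\psi_B(y)$.

The Lipschitz constant of $\psi_B$ in the uniform norm, and each of its partial derivatives of order at most three, are bounded independently of the dimension. Also $\partial_j\psi_B=0$ where $y_j<\log\delta-1$. Thus, after multiplying $N$ and $L$ by constants, Theorem 3 applies with $M=O(1)$ to
$$F=e^{-\Psi},\qquad\Psi=\sum_B\psi_B^2+\mathcal N/L^2 .$$

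We have $\mathbb E\mathcal N(U^t)/L^2=O(1/L)$. If no deleted site exceeds $\log\delta$, replacing $\psi^2$ by $\psi_B^2$ changes the term of a cluster $f$ by at most
$$C\min\big(1,\delta(1+\|f\|_\infty)\big)\,\mathbf 1(\|f\|_\infty>\delta_0/e).$$
By (c), the expected sum of these errors tends to $0$ with $\delta$, uniformly in $N$. It therefore suffices to prove $\mathbb EF(U^1)-\mathbb EF(U^0)\to0$ for fixed $\delta$.

*Comparison.* The remainder $R$ tends to $0$ by (a). For $i\not\sim j$ we have $\partial_i\partial_jF=F\,\partial_i\Psi\,\partial_j\Psi$. Moreover,
$$\sum_j|\partial_j\Psi|\le C\sum_B\psi_B+\mathcal N/L^2 .$$
By Cauchy–Schwarz and the boundedness of $xe^{-x}$ and $x^2e^{-x}$ on $[0,\infty)$,
$$\sum_{i\not\sim j}|\partial_i\partial_jF|\le C\big(1+\#\{B:\psi_B\ne0\}\big).$$
The right side has bounded expectation at $U^t$, by (c) and because the law of a block does not depend on $t$. So the pairs with $|\rho(i-j)-\gamma|\le\eta$ contribute $O(\eta)$.

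There are at most $NL^{O(1)}$ other pairs. By (2) and (3) they contribute at most $L^{O(1)}e^{-\Delta}\to0$. Letting $\eta\to0$ proves (6).

*Identification.* By (c) the intensity measures converge, so the original point processes are tight [13, Chapter 4]. Let $\Xi$ be a subsequential limit. The bound in (c) shows that clusters with very small norm contribute negligibly after displacement. Hence $\Xi^0$ converges, along the subsequence, to the independent displacement of $\Xi$.

By the Poisson limit theorem for independent blocks, $\Xi^1$ converges to the Cox process with intensity $e^{\sqrt\gamma G}dt\,\nu$. By homogeneity of $\nu$, this is the independent displacement of the Cox process in the statement. Now (6) and Lemma 5, applied on bounded time intervals with real coordinate $\log\|f\|_\infty$, identify $\Xi$. ∎

To verify (c) we will use two bounds on joint exceedances.

**Lemma 6.** For all $j$ and $x$,
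$$\mathbb P(Y_0>x,Y_j>x)\le e^{-x-I-\Delta(j)}.\tag{7}$$
If $|\varphi'''|+|\varphi''''|\le L^{O(1)}$ on $[-2\|h\|_\infty,2\|h\|_\infty]$, then for all but $L^{O(1)}$ values of $j$,
$$\mathbb P(Y_0>x,Y_j>x)\le e^{1-2x-2I+\rho(j)}.\tag{8}$$

**Proof.** Markov's inequality for $e^{(Y_0+Y_j)/2}$ gives (7).

Let $M$ be the assumed bound on the derivatives. Integrating $\varphi''(u+t)=\varphi''(u)+\varphi''(t)-1+O(M|ut|)$ gives
$$\varphi(y+z)-\varphi(y)-\varphi(z)=yz+O\big(M(y^2|z|+|y|z^2+y^2z^2)\big).$$
By Young's convolution inequality, the sequence
$$j\mapsto\Lambda(h+h^j)-2\Lambda(h)-\rho(j)$$
has $\ell^2$ norm at most $CM(\|h\|^3+\|h\|^4)$. It therefore exceeds $1$ for at most $L^{O(1)}$ values of $j$. For the other values, apply Markov's inequality to $e^{Y_0+Y_j}$. ∎

## 4. Proof of Theorem 1

**The tilted noise.** Let $\xi_t$ be the standardized noise variable under tilt $t$. Laplace's method gives the following standard facts as $t\to\pm\infty$ (compare [2]):

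* $\varphi''(t)\sim c_\pm|t|^{q-2}$ with $c_\pm>0$;
* the density of $\xi_t$ converges uniformly to the standard normal density, and all its moments converge.

Indeed, the concave exponent $tx-\lambda_\pm|x|^p$ has its maximum at distance of order $|t|^{q-1}$ from $0$, and the peak has the smaller width $|t|^{q/2-1}$. It follows that the densities and fourth moments of $\xi_t$ are bounded uniformly in $t\in\mathbb R$. In particular, $\varphi'''$ and $\varphi''''$ grow at most polynomially.

**Normalization.** Take $h_k=\theta a_{-k}$. For $\theta\ge1$,
$$I\asymp s^2\asymp\sum_kh_k^2(1+|h_k|)^{q-2},\qquad c\theta^q\le I\le C\theta^{\max(2,q)},\qquad\theta\,\frac{dI}{d\theta}=s^2.\tag{9}$$
By continuity, choose $\theta=\theta_N$ so that $N\mu=1$, and let $u_N=v/\theta_N$. Then $I\sim\log N$, which gives $\theta_N=O((\log N)^{1/q})$. If $a\in\ell^q$, dominated convergence shows that $I/\theta^q$ has a positive finite limit. This proves the last assertions of the theorem.

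By (9), $d\log I/d\log\theta\asymp1$. Therefore
$$\theta_j\sim\theta_N\ \text{ if }\log j\sim\log N,\qquad\theta_j\ge c\theta_N\ \text{ if }j\ge\sqrt N.\tag{10}$$

**The marginal tail.** Under $\mathbb P_h$ we have $Y_0/s=\sum_kw_k\xi_{h_k}$, with independent terms and $w_k=h_k\sqrt{\varphi''(h_k)}/s$. Thus $\sum w_k^2=1$. The terms with $|w_k|\le\delta$ have total third absolute moment $O(\delta)$. There are at most $\delta^{-2}$ other terms, and for each of them $|h_k|\to\infty$. Hence $Y_0/s\Rightarrow N(0,1)$.

The densities converge uniformly. To see this, pass to a subsequence. If some weight stays away from zero, the density of that term is uniformly close to a Gaussian density. The densities of the sums are then asymptotically equicontinuous, which suffices.

Otherwise $\max_k|w_k|\to0$. Let $\omega_k$ be the characteristic function of $\xi_{h_k}$. Unit variance and bounded density give $|\omega_k(u)|\le e^{-c\min(u^2,1)}$ by [20], and $\int|\omega_k|^2\le C$ by Plancherel. As in Ball's argument [3], use the weighted arithmetic–geometric mean inequality over the nonzero weights:
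$$\int_{|u|>U}\prod_k|\omega_k(w_ku)|\,du\le\sum_kw_k^2\int_{|u|>U}|\omega_k(w_ku)|^{1/w_k^2}du\le\int_{|u|>U}e^{-cu^2}du+o(1).$$
Fourier inversion gives uniform convergence in this case too. By (5),
$$N\mathbb P(Y_0>x)\to e^{-x},\qquad N\mathbb P(Y_0>x)\le Ce^{-x}\ \text{ for all }x.\tag{11}$$

**Conditions (a) and (b).** Take $\mathbb T=\mathbb Z$, $\ell=1$, $L=\log^2N$ and $m=\lfloor N/L^3\rfloor$. The standing assumptions of Section 3 hold by (9). Since $\rho(j)=\theta_N^2r(j)$, condition (b) follows from (10).

A nonzero sequence in $\ell^2$ tends to zero and is not periodic. Hence $\inf_{j\ne0}\sup_k|a_k-a_{k+j}|>0$. The functions $\varphi(\theta x)/\theta^q$ converge locally uniformly to a strictly convex function. So $\Gamma(\theta x,\theta y)/\theta^q$ converges locally uniformly to a continuous function that is positive off the diagonal. Consequently, for some $c_0>0$,
$$\Delta(j)\ge c_0\theta^q\ge c\sqrt{\log N}\qquad(j\ne0).$$
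This gives (a).

**Condition (c).** We claim that, for each $x$,
$$N\sum_{j=1}^m\mathbb P(Y_0>x,Y_j>x)\to0.\tag{12}$$
Let $j_0=e^{c_0\theta^q/2}$. By (7), the lags $j\le j_0$ and the exceptional lags of Lemma 6 contribute at most $C L(j_0+L^{O(1)})e^{-c_0\theta^q}\to0$.

For the remaining lags use (8) and $\rho(j)\le C\theta^2/\theta_j^2$. We have $\rho(j)=o(I)$ uniformly in $j>j_0$. For $q\ge2$ this follows from $\theta^2\le CI$. For $q<2$, (9) gives $\theta_j^2\ge c\log j\ge c\theta^q$, so $\rho(j)\le C\theta^{2-q}=o(\theta^q)$, because $q>1$. The lags $j_0<j\le\sqrt N$ therefore contribute at most $N^{-1/2+o(1)}$.

For $j>\sqrt N$, (10) gives $\rho(j)=O(1)$. These lags contribute $O(Nme^{-2I})=O(1/L)$. This proves (12).

By (11) and (12), condition (c) holds, with $\nu$ the image of $e^{-x}dx$ under $x\mapsto e^x\mathbf 1_{\{0\}}$. Also, with probability tending to one, no block up to time $TN$ contains two exceedances of a given level. Proposition 4 proves the theorem. ∎

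## 5. Proof of Theorem 2

Put $b_k=\sum_{i=0}^{n-1}a_{i-k}$, $\theta=\theta_n$ and $h=\theta b$. Define
$$D(j)=\|h^j-h\|^2=2(\rho(0)-\rho(j)).$$

### 5.1 Estimates on the coefficients

**Lemma 7.** For large $n$, the tilt $\theta_n$ exists, and the following hold.

1. $\|h\|_\infty=O(1)$, and $\|h\|_\infty\to0$ in (P) and (L). Also $I\asymp s^2\asymp\|h\|^2$, $I=O(n)$, $\log n=o(I)$, and $\Delta(j)\ge cD(j)$.
2. In (P) and (L), $D(j)\le Cj/\ell$ for $0\le j\le\ell$, and $D(\lfloor\ell t\rfloor)\to2|t|^{2H}$ locally uniformly.
3. $D(j)\ge cI$ for $j\ge n^2$. For every $c'>0$,
$$\lim_{T\to\infty}\limsup_n\ \ell^{-1}\sum_{T\ell<j\le n^2}e^{-c'D(j)}=0.$$
4. Fix $\delta,\eta>0$. Apart from $n^{O(1)}$ lags, $\rho(j)=O(1)$ for $j\ge e^{\delta I}$, and $|\rho(j)-\gamma|\le\eta$ on any range where $\log j\sim I$ uniformly.

**Proof.** On compact sets, $\varphi''$ is bounded above and away from zero, and so $\Gamma(x,y)\ge c(x-y)^2$. Thus boundedness of $h$ implies $I\asymp s^2\asymp\|h\|^2$ and $\Delta\ge cD$. Also $\sqrt D$ is even and subadditive, so in part 2 pointwise convergence and the upper bound suffice.

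*Regime (S).* The sequence $b$ is bounded, and $\|b-A\mathbf 1_{[0,n)}\|_1=o(n)$. Therefore $n^{-1}\sum_kb_k\varphi'(tb_k)\to A\varphi'(tA)$ for each $t$. This gives $\theta_n\to\tau/A$ and $I\asymp n$.

The sequence $\mathbf 1_{[j,j+n)}-\mathbf 1_{[0,n)}$ has squared norm $2\min(j,n)$. Its squared distance from its translate by $k$ is at most $8\min(|k|,j,n)$. Convolving with the coefficients and using dominated convergence gives
$$D(j)\sim2\tau^2\min(j,n)\quad\text{as }\min(j,n)\to\infty .$$
This proves part 3. Part 4 follows from $\sum_j|\rho(j)|\le\|h\|_1^2=O(n^2)$.

*The tilt in (P) and (L).* Here $\sigma_n^2\sim n^2r(n)/(H(2H-1))$ is regularly varying with index $2H$. Choose $A(x)$ with $A(x+1)-A(x)=a_x$, and let $A_i(x)$ be its average over $[x,x+2^i)$. By Cauchy–Schwarz,
$$|A_i(x+j)-A_i(x)|\le2^{-i/2}\sigma_j .$$
Also $A_{i+1}(x)-A_i(x)=\frac12(A_i(x+2^i)-A_i(x))$. Telescoping up to $i_0=\lfloor\log_2n\rfloor$ gives
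$$\|b\|_\infty=\sup_x|A(x+n)-A(x)|\le\sum_{i<i_0}2^{-i/2}\sigma_{2^i}+2^{-i_0/2}\sigma_n\le C\sigma_n/\sqrt n .$$
Thus $(n/\sigma_n^2)\|b\|_\infty\to0$. Since $\varphi'(t)\sim t$ at zero,
$$\theta\sim n\varepsilon/\sigma_n^2,\qquad\|h\|_\infty\to0,\qquad I\sim n^2\varepsilon^2/(2\sigma_n^2).$$
This proves part 1.

For $1\le j\le n/2$, the identity $S_n(j)-S_n(0)=S_j(n)-S_j(0)$ gives
$$D(j)=2\theta^2\sum_{|i|<j}(j-|i|)\big(r(i)-r(n+i)\big).\tag{13}$$

*Regime (P).* By (13) and Potter's bounds,
$$D(j)=2\theta^2\sigma_j^2\big(1+O((j/n)^{1-H})\big).$$
Since $\theta\sigma_\ell\to1$, $\ell\to\infty$ and $\ell=o(n)$, this proves part 2. It also gives $D(j)\ge cj/\ell$ for $\ell\le j\le\delta n$, if $\delta$ is small.

For $t=j/n$ in a compact subset of $(0,\infty)$, the ratio $\rho(j)/\rho(0)$ converges uniformly to
$$\tfrac12\big((t+1)^{2H}+|t-1|^{2H}-2t^{2H}\big)<1 .$$
For $j\geq 2n$ we have $|\rho(j)|\le\theta^2n^2\sup_{k\ge j-n}|r(k)|$. Hence $D(j)\ge cI$ for all $j\ge\delta n$, and $\rho(j)\to0$ uniformly for $j\ge e^{\delta I}$. Parts 3 and 4 follow.

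*Regime (L).* Let $n_0=n/\log^{3\kappa}n$. The terms with $|i|<n_0$ in (13) contribute $o(j/n)$. For the others, sum the assumed asymptotics of $r(k)-r(k+1)$. Uniformly in $j\le n/2$,
$$D(j)=\Big(\frac{2\kappa\varepsilon^2}\beta+o(1)\Big)\frac{\log^{\kappa-1}n}{n^2}\sum_{n_0\le|i|<j}(j-|i|)\log\frac{n+i}{|i|}+o(j/n).$$
The sum is at most $Cj^2\log(n/j)$. It is at least $cj^2\log(n/j)$ for $j\ge\ell$, and it is asymptotic to $j^2\log(n/j)$ for $j\asymp\ell$. The definition of $\ell$ gives part 2, and also $D(j)\ge cj/\ell$ for $\ell\le j\le n/2$.

For $n/2\le j\le n^2$, write
$$D(j)=2\theta^2\sum_{k\ge0}\big(r(k)-r(k+1)\big)\sum_{|i|\le k}\big((n-|i|)_+-(n-|i+j|)_+\big).$$
The inner sum is nonnegative, since the triangular weight is symmetric and unimodal. It is at least $n^2/16$ for $n/8\le k\le j/2$. The finitely many negative increments of $r$ contribute $O(\theta^2n)=o(1)$. Hence $D(j)\ge c\log n\,\log(4j/n)$. These lags contribute $O((n/\ell)n^{-c})=o(1)$ to the normalized sum in part 3.

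Finally, uniformly in $j\ge n^2$,
$$\rho(j)\sim\frac{\theta^2n^2\beta}{\log^\kappa j}\sim\frac{4\beta I^2}{\varepsilon^2\log^\kappa j},\qquad \frac{\rho(j)}{\rho(0)}\le 2^{-\kappa}+o(1).$$
This completes parts 3 and 4. ∎

### 5.2 The local limit

Let $d\in\ell^2$ with $\|d\|_\infty=O(1)$. The Berry–Esseen inequality gives
$$\sup_y\mathbb P_{h+d}(y\le Y_0\le y+1)\le C/s.\tag{14}$$
If also $\|d\|=O(1)$ and $\mathbb E_{h+d}Y_0=o(s)$, then for every bounded interval $O$,
$$\sqrt{2\pi}\,s\,\mathbb P_{h+d}(Y_0\in O)\to|O|.\tag{15}$$

To check (15), note that the variance is $s^2+O(s)$. In (P) and (L), the Berry–Esseen error is $O(\|h\|_\infty/s)=o(1/s)$, which suffices.

In (S), the characteristic function of $Y_0$ is at most $e^{-cs^2u^2}$ in modulus for small $|u|$. It is $O(e^{-cn})$ on compact sets away from zero, because the noise is nonlattice and at least $n/2$ of the $h_k$ lie in $[\tau/2,2\tau]$. These bounds and the central limit theorem give the local limit for test functions with compactly supported Fourier transform. The usual approximation of intervals by such functions gives (15).

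Take $d=\sum_i\alpha_i(h^{\lfloor\ell t_i\rfloor}-h)$, a fixed finite linear combination. We claim that $\mathbb E_{h+d}Y_0=o(s)$ and
$$\mathbb E_he^{\langle d,Z\rangle}\to\mathbb Ee^{\sum_i\alpha_iW(t_i)}.\tag{16}$$

In (S), $d/\theta$ is the sum of a fixed $\ell^1$ sequence and the translate by $n$ of another one. For fixed $k$, the numbers $h_k$ and $h_{n+k}$ converge to the tilts of $Z_k^-$ and $Z_k^+$. Dominated convergence gives (16), and $\mathbb E_{h+d}Y_0=O(\|d\|_1)=O(1)$.

In (P) and (L), expanding the identity $\Lambda(h^j)=\Lambda(h)$ about $h$ gives, uniformly in $j$,
$$\mathbb E_h(Y_j-Y_0)=-\big(\tfrac12+o(1)\big)D(j).\tag{17}$$
Also $\log\mathbb E_he^{\langle d,Z\rangle}=\mathbb E_h\langle d,Z\rangle+(\frac12+o(1))\|d\|^2$. Lemma 7(2) and polarization give (16). Since $\langle h,h^j-h\rangle=-D(j)/2$,
$$\mathbb E_{h+d}Y_0=\langle h,d\rangle+o(\|h\|\|d\|)=o(s).$$

Let $\mathbb Q_y$ be the restriction of $s\,\mathbb P_h$ to $\{y\le Y_0\le y+1\}$. For any $d\in\ell^2$ with $\|d\|_\infty=O(1)$, (14) gives
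$$\int e^{\langle d,Z\rangle}\,d\mathbb Q_y\le C\,\mathbb E_he^{\langle d,Z\rangle}\quad\text{uniformly in }y.\tag{18}$$
In (P) and (L), put $\bar Y_j=Y_j-\mathbb E_hY_j$. By (18) and Lemma 7(2),
$$\int\exp\Big(\frac{|\bar Y_i-\bar Y_j|}{\sqrt{|i-j|/\ell}}\Big)d\mathbb Q_y\le C\qquad(0<|i-j|\le\ell).$$
Apply dyadic chaining on an interval of length at most $\delta\ell$, where $\delta\le1$, allowing deviation $cz2^{-k/4}$ at level $k$. With osc denoting maximum minus minimum on that interval, this gives
$$\mathbb Q_y(\operatorname{osc}\bar Y\ge z)\le Ce^{-cz/\sqrt\delta}.\tag{19}$$

By (15), (16) and the continuity theorem for moment generating functions, the finite-dimensional laws of $(Y_0,(Y_{\lfloor\ell t\rfloor}-Y_0)_t)$ under $\sqrt{2\pi}\,s\,\mathbb P_h$ converge, on bounded ranges of $Y_0$, to Lebesgue measure times the law of $W$. Equations (17) and (19) give tightness when $\mathbb T=\mathbb R$. Now use (5), with (14) controlling large $Y_0$. We obtain
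$$\mathbb P(Y_0>x)\sim\mu e^{-x},\qquad\mathbb P(Y_0>x)\le C\mu e^{-x}\ \text{ for all }x,\tag{20}$$
$$\big((Y_{\lfloor\ell t\rfloor})_t\mid Y_0>x\big)\Rightarrow x+\mathcal E+W.\tag{21}$$
The same statements hold with $Y_0\ge x$. This proves part 1 of the theorem and shows that $\mathbb P(E_0)\sim\mu$.

Moreover, $W(t)\to-\infty$ almost surely as $|t|\to\infty$. This is standard for fractional Brownian motion with this drift. In (S) it follows from Borel–Cantelli, since
$$\mathbb Ee^{W(j)/2}\le\liminf_n e^{-\Delta(j)}\le Ce^{-c|j|}.$$

We also record an oscillation bound for (P) and (L). For small $\delta$, all $x$, all $\eta\ge0$, and any interval of length at most $\delta\ell$,
$$\mathbb P(\max Y>x,\ \operatorname{osc}Y\ge\eta)\le C\mu e^{-x}e^{-c\eta/\sqrt\delta}.\tag{22}$$
Indeed, by stationarity the interval may start at $0$. Then (5), (17) and (19) bound the probability by
$$C\mu\sum_{y\in\mathbb Z}e^{-y}\exp\big(-c\max(\eta,x-y-1)/\sqrt\delta\big),$$
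which gives (22).

### 5.3 The law of one block

Let $L=n^2$. By (20), $m\asymp\ell/(\mu L^3)$. Hence $\log m\sim I$ and $me^{-I}=O(L^{-2})$.

**Distant pairs.** For each $x$ we claim that
$$\lim_{T\to\infty}\limsup_n\frac1{\ell\mu}\sum_{T\ell<j\le m}\mathbb P(Y_0>x,Y_j>x)=0.\tag{23}$$
Use $\mathbf 1(Y_j>x)\le e^{(Y_j-x)/2}$, then (5), and then (18) with $d=(h^j-h)/2$. This gives
$$\mathbb P(Y_0>x,Y_j>x)\le C_x\mu e^{-\Delta(j)}.$$
By Lemma 7(1) and 7(3), this bound handles all $j\le e^{\delta I}$ for small $\delta$. It also handles any further $n^{O(1)}$ lags. By (8) and Lemma 7(4), the remaining lags contribute $O(me^{-2I})=o(\mu)$. This proves (23).

**A block contains only one cluster.** Let $B=B_1$ and $\lambda_n=\ell/(m\mu)$. From (20) in (S), and from (22) with $\eta=0$ otherwise,
$$\lambda_n\mathbb P(\max_BY>x)\le Ce^{-x}\quad\text{for all }x.\tag{24}$$

Call $B$ *$(x,\eta,\delta)$-rough* if $Y_j>x$ and $Y_i\le x-\eta$ for some $i,j\in B$ with $|i-j|\le\delta\ell$. For $\eta>0$,
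$$\lim_{\delta\to0}\limsup_n\lambda_n\mathbb P\big(B\text{ is }(x,\eta,\delta)\text{-rough}\big)=0.\tag{25}$$
In (S), the event is empty when $\delta<1$. Otherwise, cover $B$ by $O(m/(\delta\ell))$ overlapping intervals of length at most $3\delta\ell$ and apply (22).

If $B$ is not rough, each exceedance of $x$ has at least $\delta\ell$ exceedances of $x-\eta$ in $B$ within distance $\delta\ell$, counting itself. Let $\mathcal B_{x,T}$ be the event that $B$ contains two exceedances of $x$ more than $T\ell$ apart. On this event, either $B$ is $(x,1,\delta)$-rough, or it contains at least $(\delta\ell)^2$ pairs of exceedances of $x-1$ more than $(T-2)\ell$ apart. Markov's inequality, (23) and (25) give
$$\lim_{T\to\infty}\limsup_n\lambda_n\mathbb P(\mathcal B_{x,T})=0.\tag{26}$$

**Removing the size bias.** We use the harmonic mean identity [1, 6]. Fix $x_1$, and put
$$V=\ell^{-1}\#\{j\in B:Y_j>x_1\}.$$
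Define a finite measure on configurations with a marked site $j$ by
$$\Pi_n(\Phi)=\frac1{m\mu}\sum_{j\in B}\mathbb E\big[\Phi(Y,j);\,Y_j>x_1\big].$$
Its mass tends to $e^{-x_1}$. By (20) and (23), $\lambda_n\mathbb EV^2=O(1)$. Therefore
$$\Pi_n(\mathcal B_{x,T})=\lambda_n\mathbb E[V;\mathcal B_{x,T}]\le C\big(\lambda_n\mathbb P(\mathcal B_{x,T})\big)^{1/2}.$$

Taking $x$ very negative, (26) shows that under $\Pi_n$ the function $f_1$ is uniformly small far from the marked site. Marks near the ends of $B$ are negligible, because $\ell=o(m)$. So by (21), the function $f_1$, centred at the mark, converges under the normalized $\Pi_n$ to $e^{x_1+\mathcal E+W}$, in law for the uniform norm. Jointly, $V\Rightarrow\mathcal D$, since the level set $\{\mathcal E+W=0\}$ is almost surely null.

Let $\psi\ge0$ be bounded and continuous on $\mathcal C$, and vanish when $\|f\|_\infty\le e^{x_0}$, where $x_0>x_1$. We have the exact identity
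$$\lambda_n\mathbb E\psi(f_1)=\Pi_n\big(\psi(f_1)/V\big).$$
Replacing $V$ by $\max(V,\delta)$ changes the right side by at most
$$\|\psi\|_\infty\,\lambda_n\mathbb P(\max_BY>x_0,\ V<\delta).$$
On this event $B$ is $(x_0,x_0-x_1,\delta)$-rough, so (25) applies. Letting $n\to\infty$ and then $\delta\to0$ gives
$$\lambda_n\mathbb E\psi(f_1)\to e^{-x_1}\,\mathbb E\big[\psi(e^{x_1+\mathcal E+W})/\mathcal D\big].\tag{27}$$

The limit is finite by (24), and (27) holds for every $x_1<x_0$. Thus $\lambda_n\mathbb P(f_1\in\cdot)$ converges vaguely to a measure $\tilde\nu$. Translating $x_1$ shows that $\tilde\nu(c\,\cdot)=c^{-1}\tilde\nu(\cdot)$. Taking $x_1=0$ and letting $x_0\downarrow0$ gives
$$\int_{\|f\|_\infty>1}\psi\,d\tilde\nu=\mathbb E\big[\psi(e^{\mathcal E+W})/\mathcal D\big].$$
In particular, $\vartheta=\tilde\nu(\|f\|_\infty>1)<\infty$. Also $\vartheta>0$, because $\mathcal D<\infty$ almost surely. Hence $\tilde\nu=\vartheta\nu$.

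### 5.4 Conclusion

We have $\lambda_n\sim\vartheta N/m$, $\log N\sim I$, and $Ne^{-I}\asymp\ell s=O(n^{3/2})$. So the standing assumptions of Section 3 hold with $L=n^2$.

Conditions (a) and (b) of Proposition 4 follow from Lemma 7. Condition (c) follows from (24) and (27). This proves part 2. Since $m=o(N)$, part 3 follows from the void probabilities of the Cox process. ∎
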